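\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lvert #1\rvert}

\title[The second gap for complete hypersurfaces]{The Second Gap for Complete Minimal Hypersurfaces in the Unit Sphere with Constant Cubic Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a complete minimal hypersurface in the unit sphere, with second fundamental form $h$, such that $S=\norm h^2>n$ and $f_3=\tr(h^3)$ are constant. For $n\ge9$ we prove the sharp bound $S\ge2n$, with equality only for Cartan's isoparametric hypersurfaces. Neither compactness nor a volume growth condition is assumed. In every dimension $n\ge4$ we prove $S>2n-\frac12$, and $S\ge2n$ if $f_3=0$.
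\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a complete connected minimal hypersurface immersed in $\Sph^{n+1}(1)$ with a global unit normal. We regard its second fundamental form $h$ as an endomorphism and put
\[
S=\norm h^2,\qquad f_r=\tr(h^r).
\]
The scalar curvature of $M$ equals $n(n-1)-S$. For closed $M$, Chern's conjecture predicts that the constant values of $S$ form a discrete set, and its strong form predicts that they arise only from isoparametric hypersurfaces. The values in question would then be $0,n,2n,3n,5n$ \cite{Munzner}. No constant value lies in $(0,n)$ \cite{Simons}, and $S=n$ singles out the Clifford hypersurfaces \cite{CdCK,Lawson}. The second gap problem asks whether $(n,2n)$ is also free of constant values.

Peng and Terng \cite{PT} found the first gap above $n$ for closed hypersurfaces. It was widened by Yang and Cheng \cite{YangCheng}, Suh and Yang \cite{SuhYang}, and Chen \cite{Chen}. The most recent estimates require only completeness: when $n\ge4$ and $S>n$ is constant, Cheng, Li, Wei and Yin \cite{CLWY} proved $S>3n/2$, and Li, Xu, Xu and Zhao \cite{LXXZ} proved $S>8n/5$.

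More is known if $f_3$ is constant too. For closed hypersurfaces, Yang and Cheng \cite{YangCheng} reached $5n/3$, and the problem was solved by Guan \cite{Guan} and by Ge, Tan, Yan and Zhang \cite{GTYZ}. We shall use their result in the form of \cite[Theorem~1.1]{Guan}:
\begin{equation}\label{eq:closed}
\parbox{0.84\textwidth}{\emph{If $M$ is closed, $S$ and $f_3$ are constant, and $n<S\le2n$, then $S=2n$ and $M$ is locally congruent to a Cartan minimal isoparametric hypersurface with three distinct principal curvatures.}}
\end{equation}
These hypersurfaces occur for $n=3,6,12,24$. Both proofs of \eqref{eq:closed} integrate a Weitzenb\"ock formula over $M$. This step is unavailable on a noncompact hypersurface, whose volume may a priori grow exponentially. The complete case was studied by Cheng, Wei and Yamashiro \cite{CWY}, who proved
\[
S>1.8252n-0.712898\qquad(n\ge5).
\]
To our knowledge this bound has not been improved. We prove the following theorem.

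\begin{theorem}\label{thm:main}
Let $M^n$, $n\ge4$, be a complete connected hypersurface minimally immersed in $\Sph^{n+1}(1)$, with a global unit normal. Assume that $S$ and $f_3$ are constant and that $S>n$.
\begin{enumerate}
\item[(i)] If $n\ge9$, or if $f_3=0$, then
\[
S\ge2n.
\]
Equality holds if and only if $M$ is locally congruent to a Cartan minimal isoparametric hypersurface with three distinct principal curvatures, and $M$ is then compact.
\item[(ii)] In every dimension, $S>2n-\frac12$.
\end{enumerate}
\end{theorem}

Part (i) solves the second gap problem for complete hypersurfaces with constant cubic trace in all dimensions $n\ge9$. It also solves it for complete minimal Willmore hypersurfaces ($f_3=0$) in all dimensions. For $n=3$ there is nothing to prove, since the hypotheses make the principal curvatures constant. We do not reach the sharp bound when $4\le n\le8$ and $f_3\ne0$. There, a counterexample would have to be noncompact and satisfy $2n-\frac12<S<2n$.

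The proof follows the scheme of \cite{Guan}. The component $\Phi$ of $h^2$ orthogonal to $I$ and $h$ obeys a scalar Laplacian identity. The trace-free part of the symmetrized Hessian of $h$ is compared with a tensor built from $h$ and $\Phi$, and the comparison succeeds once a cubic polynomial $\Theta$ in $h$ is known to be small. Our contribution is a pointwise bound for $\Theta$ which needs no integration. At the supremum of the largest principal curvature, we trace its Hessian against a positive quadratic polynomial in $h$. Constancy of $f_1,f_2,f_3$ removes all second derivatives of $h$, and a suitable polynomial gives the first derivatives a sign. This confines the principal curvatures to an explicit interval. For $f_3=0$ the bound is $\lambda_i^2\le16/5$, while Cartan's examples have $\max_i\lambda_i^2=3$. When $f_3$ is small, the interval forces positive Ricci curvature and \eqref{eq:closed} applies. Otherwise it bounds $\Theta$ well enough to give a contradiction.

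The tensor $\Phi$ and the symmetrized Hessian go back to \cite{YangCheng,CWY}, and the shift of $h$ by $f_3/(2S)$ appears in \cite{GTYZ}. Tracing a Hessian against a polynomial in $h$ is in the spirit of Cheng and Yau \cite{ChengYau}. The optimal variation of an eigenvector is the device used in Andrews' tensor maximum principle \cite{Andrews}.

\section{The quadratic defect and the spectral estimate}\label{sec:defect}

From now on $M$ is as in Theorem~\ref{thm:main} and $n<S\le2n$. Put
\[
t=\frac{S-n}{S}\in\Bigl(0,\frac12\Bigr],\qquad d=3-4t\ge1.
\]
We multiply the ambient metric by $S$, and from here on $h$ and $f_r$ refer to the rescaled metric. Thus $\norm h=1$, and the ambient curvature is
\[
c=\frac1S=\frac{1-t}{n}\ge\frac1{2n}.
\]
We use the constants
\[
b=\frac{f_3}{2},\qquad z=f_3^2=4b^2,\qquad \rho=\frac1n+b^2,
\]
and the quadratic defect
\[
\Phi=h^2-2bh-\frac1nI,\qquad p=\norm\Phi^2=f_4-z-\frac1n .
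\]
The tensors $I,h,\Phi$ are mutually orthogonal. Okumura's inequality \cite{Okumura} states that $z\le(n-2)^2/(n(n-1))$. Since $n\ge4$, it gives
\begin{equation}\label{eq:okumura}
z\le1-\frac8{3n},\qquad \rho\le\frac{n}{4(n-1)}\le\frac13 .
\end{equation}

Components are taken in an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$ at the point considered. We write $h_{ijk}$ and $h_{ijkl}$ for the components of $\nabla h$ and $\nabla^2h$, the last index being the last derivative. Both are symmetric in the first three indices. The Ricci and Gauss equations give
\begin{equation}\label{eq:comm}
h_{iikk}-h_{kkii}=(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k).
\end{equation}
Differentiating the constants $f_1,f_2,f_3$ twice yields, for each $k$,
\begin{equation}\label{eq:traces}
\begin{gathered}
\sum_ih_{iikk}=0,\qquad
\sum_i\lambda_ih_{iikk}=-\sum_{i,j}h_{ijk}^2,\\
\sum_i\lambda_i^2h_{iikk}=-\sum_{i,j}(\lambda_i+\lambda_j)h_{ijk}^2 .
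\end{gathered}
\end{equation}
Let $\mathfrak A$, $\mathfrak B$, $\mathfrak C$ be the sums of $h_{ijk}^2$ over all $i,j,k$ with weights $\lambda_i^2$, $\lambda_i\lambda_j$, $\lambda_i$, respectively. The following identities of Simons and Peng--Terng hold at each point; see \cite[Sections~2 and~3]{Guan}. In our normalization they read
\begin{gather}
\norm{\nabla h}^2=t,\qquad \mathfrak C=tb,\qquad \mathfrak A-2\mathfrak B=p+\frac tn,\label{eq:basic}\\
\frac14\Delta f_4=-tf_4+2\mathfrak A+\mathfrak B,\qquad
\norm{\nabla^2h}^2=t(2t-1-3c)+3(\mathfrak A-2\mathfrak B).\label{eq:PT}
\end{gather}
Define
\begin{equation}\label{eq:Omega}
\Omega=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-3b)^2h_{ijk}^2
=3(\mathfrak A+2\mathfrak B)-9tb^2\ge0 .
\end{equation}

The tensors $h,\nabla h,\nabla^2h$ are bounded by \eqref{eq:basic} and \eqref{eq:PT}. Hence any sequence of points with principal frames has a subsequence along which all their components converge. We call the result a \emph{limit configuration} and keep the same notation for it. It satisfies every pointwise algebraic relation above. Since the curvature of $M$ is bounded, there is a smooth proper function $u\ge0$ with $\norm{\nabla u}$ and $\norm{\nabla^2u}$ bounded \cite{Tam}. Maximizing $F-\varepsilon u$ for a bounded function $F$ and letting $\varepsilon\to0$ is the form of the Omori--Yau principle that we use.

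\begin{lemma}\label{lem:scalar}
Let $P=\sup_Mp$. There is a limit configuration at which $p=P$ and
\begin{equation}\label{eq:Omega-bound}
\frac53\Omega\le t\rho-dP .
\end{equation}
In particular,
\begin{equation}\label{eq:P-bound}
P\le\frac{t\rho}{d}\le\frac\rho2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $8\mathfrak A+4\mathfrak B=5(\mathfrak A+2\mathfrak B)+3(\mathfrak A-2\mathfrak B)$. So \eqref{eq:basic}--\eqref{eq:Omega} give
\[
\Delta p=\frac53\Omega+dp-t\rho ,
\]
which is the case $r=3/2$ of \cite[Lemma~2.1]{Guan}. Along the maximum points of $p-\varepsilon u$ we have $p\to P$ and $\limsup\Delta p\le0$.
\end{proof}

The next estimate replaces the integrated Weitzenb\"ock formula.

\begin{proposition}\label{prop:spectral}
Every principal curvature $\lambda$, at every point of $M$, satisfies
\begin{equation}\label{eq:interval}
\Bigl(\lambda-\frac{7b}{6}\Bigr)^2\le\frac85\rho .
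\end{equation}
\end{proposition}

\begin{proof}
Reversing the normal changes the signs of $\lambda$ and $b$. It is therefore enough to prove, for either sign of $b$, that
\[
x:=\sup_M\lambda_1\le\frac{7b}6+\sqrt{\frac{8\rho}5},
\]
where $\lambda_1$ is the largest principal curvature. Note that $x>0$.

Consider a maximum point of the continuous function $\lambda_1-\varepsilon u$, and a principal frame there. Fix $k$ and real numbers $\Gamma_2,\dots,\Gamma_n$. Transport the frame in parallel along the geodesic with initial velocity $e_k$ and parameter $s$, and let $v=e_1+s\sum_{j\ge2}\Gamma_je_j$. Then $h(v,v)/\norm v^2\le\lambda_1$, with equality at $s=0$. Hence $h(v,v)/\norm v^2-\varepsilon u$ has a maximum at $s=0$. Its first two derivatives show that
\[
\norm{h_{11k}}\le C\varepsilon,\qquad
h_{11kk}+4\sum_{j\ge2}\Gamma_jh_{1jk}-2\sum_{j\ge2}(\lambda_1-\lambda_j)\Gamma_j^2\le C\varepsilon ,
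\]
where $C$ depends only on $u$. Let $\varepsilon\to0$ and pass to a limit configuration. There $\lambda_1=x$, and these inequalities hold with right-hand side $0$ for all $k$ and all $\Gamma$. Put $\xi_j=x-\lambda_j\ge0$. Optimizing in $\Gamma$, we find that $h_{1jk}=0$ whenever $\xi_j=0$ or $\xi_k=0$, and that
\begin{equation}\label{eq:hess}
h_{11kk}+2\sum_{j:\,\xi_j>0}\frac{h_{1jk}^2}{\xi_j}\le0\qquad(1\le k\le n).
\end{equation}

For $\kappa\in\mathbb R$, consider the nonnegative polynomial
\[
\pi(\xi)=9\xi^2-32\kappa\xi+32\kappa^2 .
\]
Since $\pi(x-\lambda)$ is quadratic in $\lambda$, the three identities \eqref{eq:traces} give
\[
\sum_k\pi(\xi_k)h_{kk11}=\sum_{j,k}\bigl[9(\xi_j+\xi_k)-32\kappa\bigr]h_{1jk}^2 .
\]
Multiply \eqref{eq:hess} by $\pi(\xi_k)$, sum over $k$, and use \eqref{eq:comm}. After symmetrizing in $j$ and $k$, we obtain
\begin{equation}\label{eq:weighted}
\sum_k\pi(\xi_k)\,\xi_k\,(c+x\lambda_k)
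+\sum_{\xi_j,\,\xi_k>0}\frac{N(\xi_j,\xi_k)}{\xi_j\xi_k}\,h_{1jk}^2\le0,
\end{equation}
where
\begin{align*}
N(\alpha,\beta)&=\alpha\pi(\alpha)+\beta\pi(\beta)+\alpha\beta\bigl[9(\alpha+\beta)-32\kappa\bigr]\\
&=32\kappa^2(\alpha+\beta)-32\kappa(\alpha^2+\alpha\beta+\beta^2)+9(\alpha+\beta)(\alpha^2+\beta^2).
\end{align*}
For $\alpha,\beta>0$ this quadratic polynomial in $\kappa$ is nonnegative, because
\[
9(\alpha+\beta)^2(\alpha^2+\beta^2)-8(\alpha^2+\alpha\beta+\beta^2)^2
=(\alpha-\beta)^2(\alpha^2+4\alpha\beta+\beta^2)\ge0 .
\]
So the first sum in \eqref{eq:weighted} is nonpositive. As $\pi(\xi_k)\xi_k\ge0$, it remains so when $c$ is lowered to $1/(2n)$. With
\[
m_r=-\sum_k\xi_k^r\Bigl(\frac1{2n}+x\lambda_k\Bigr),
\]
this says that $9m_3-32\kappa m_2+32\kappa^2m_1\ge0$ for every real $\kappa$. Therefore
\begin{equation}\label{eq:disc}
8m_2^2\le9m_1m_3 .
\end{equation}

Expanding in power sums gives
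\[
m_1=\frac x2,\qquad m_2=\frac32x^2-2bx-\frac1{2n},\qquad
m_3=\frac52x^3-6bx^2+xf_4-\frac{3x-2b}{2n}.
\]
By \eqref{eq:P-bound}, $f_4\le\frac32\rho+3b^2$. Put $X=x-b$ and recall that $1/n=\rho-b^2$. Then
\[
2m_1=X+b>0,\qquad 2m_2=3X^2+2bX-\rho,\qquad 2m_3\le5X^3+3bX^2+2b\rho .
\]
Thus \eqref{eq:disc} implies
\[
q(X):=27X^4+24bX^3+(5b^2-48\rho)X^2-50b\rho X+8\rho^2-18b^2\rho\le0 .
\]

It remains to deduce that $X\le b/6+\sqrt{8\rho/5}$. This is a homogeneous statement about $(X,b,\sqrt\rho)$, so we may take $\rho=1$ and $\norm b<1$. Put $w=\sqrt{8/5}$ and $X_0=w+b/6>1$. On $[1,\infty)$ we have $q''=324X^2+144bX+10b^2-96>0$, and $q(1)=-13(1+b)^2<0$. By convexity it suffices to show that $q(X_0)>0$. Substitution gives
\[
q(X_0)=\frac8{25}+\frac65wb+\frac{101}{15}b^2+\frac{25}6wb^3+\frac{13}{48}b^4 .
\]
This is positive for $b\ge0$. For $b=-\sigma$ with $0<\sigma<1$, the bound $w<1.265$ gives
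\begin{align*}
q(X_0)&\ge0.32-1.52\sigma+6.73\sigma^2-5.28\sigma^3\\
&=(1-\sigma)(0.32-1.2\sigma+5.28\sigma^2)+0.25\sigma^2>0,
\end{align*}
since the quadratic factor has negative discriminant.
\end{proof}

We now turn to the cubic tensor
\[
\Theta=\Bigl(h-\frac b2I\Bigr)\Phi-ph .
\]
It is the tensor of \cite{Guan}, with the mean value of $p$ replaced by $p$ itself. It is orthogonal to $I$ and $h$.

\begin{lemma}\label{lem:cubic}
At every point, $\norm\Theta^2\le T(p)$, where
\begin{equation}\label{eq:T}
T(p)=\frac85\rho\Bigl(p+\frac{4b^2}9+\frac{25}{36n}\Bigr)
-\Bigl(p+\frac{5b^2}9+\frac5{6n}\Bigr)^2-\frac{121b^2}{1296n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\Phi+\frac{2b}3h+\frac5{6n}I$, so that $\norm E^2=p+\frac{4b^2}9+\frac{25}{36n}$. From $h\Phi=\Theta+\frac b2\Phi+ph$ and $h^2=\Phi+2bh+\frac1nI$ we get the orthogonal decomposition
\[
\Bigl(h-\frac{7b}6I\Bigr)E=\Theta+\Bigl(p+\frac{5b^2}9+\frac5{6n}\Bigr)h-\frac{11b}{36n}I .
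\]
By \eqref{eq:interval}, the squared norm of the left-hand side is at most $\frac85\rho\norm E^2$.
\end{proof}

\section{The fourth-order estimate}\label{sec:fourth}

Let $U$ be the full symmetrization of $\nabla^2h$. For symmetric two-tensors $A$ and $B$, let $A\odot B$ be $6$ times the full symmetrization of $A\otimes B$. If $A$ and $B$ commute and are trace-free, then
\[
\tr(A\odot B)=4AB,\qquad
\norm{A\odot B}^2=6\norm A^2\norm B^2+6\ip AB^2+24\norm{AB}^2 .
\]
A subscript $0$ denotes the trace-free part of a symmetric four-tensor. Then \cite[Section~3]{Guan}
\begin{equation}\label{eq:polar}
\ip{Y_0}{Z_0}=\ip YZ-\frac6{n+4}\ip{\tr Y}{\tr Z}+\frac{3(\tr^2Y)(\tr^2Z)}{(n+2)(n+4)} .
\end{equation}
We use Guan's comparison tensor
\[
V=h\odot W,\qquad W=\Phi-\frac b2h,
\]
and write $L=24n/(n+4)$. The mixed product $\ip{U_0}{V_0}$ is computed in \cite{Guan} only after integration. We need its value at a point.

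\begin{lemma}\label{lem:products}
At every point of $M$,
\begin{align}
\norm{U_0}^2&=t(2t-1)+\frac32p+\frac{6t^2}{n(n+4)},\label{eq:UU}\\
\ip{U_0}{V_0}&=t\Bigl(\frac3n+6b^2+\frac{12(p-b^2)}{n+4}\Bigr)-\Omega,\label{eq:UV}\\
\norm{V_0}^2&=6p+L\bigl[(p-b^2)^2+\norm\Theta^2\bigr]+\frac{3(n+4)}{n+2}b^2 .\label{eq:VV}
\end{align}
\end{lemma}

\begin{proof}
The Ricci identity and Simons' equation give the pointwise formulas
\[
\norm{\nabla^2h-U}^2=\frac32\Bigl(p+\frac{t^2}n\Bigr),\qquad \tr U=-\frac t2h;
\]
see \cite[Section~3]{Guan}. With \eqref{eq:basic} and \eqref{eq:PT}, the first one yields $\norm U^2=t(2t-1)+\frac32p+\frac{3t^2}{2n}$. Now \eqref{eq:UU} follows from \eqref{eq:polar}.

We have $U_{iikk}=\frac12(h_{iikk}+h_{kkii})$. Hence, as in \cite{CLWY,LXXZ}, equations \eqref{eq:comm} and \eqref{eq:traces} give
\[
\sum_i\lambda_iU_{iikk}=\frac12\Bigl(\Phi_{kk}+\frac tn\Bigr)-\sum_{i,j}h_{ijk}^2 .
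\]
Multiplying by $6W_{kk}$ and summing over $k$, we get
\[
\ip UV=3p-6\Bigl(\mathfrak A-\frac{5b}2\mathfrak C-\frac tn\Bigr).
\]
By \eqref{eq:basic} and \eqref{eq:Omega}, $\mathfrak C=tb$ and $6\mathfrak A=3p+3t/n+9tb^2+\Omega$. So
\[
\ip UV=\frac{3t}n+6tb^2-\Omega .
\]
Next, $\tr V=4hW$, and
\[
hW=\Theta+(p-b^2)h-\frac b{2n}I
\]
is an orthogonal decomposition. Thus $\ip{\tr U}{\tr V}=-2t(p-b^2)$, and \eqref{eq:polar} gives \eqref{eq:UV}.

Finally, $\norm V^2=6p+3b^2+24\norm{hW}^2$ and $\tr^2V=-2b$. Therefore
\[
\norm{V_0}^2=6p+3b^2+L\norm{hW}^2+\frac{12b^2}{(n+2)(n+4)} .
\]
Inserting $\norm{hW}^2=\norm\Theta^2+(p-b^2)^2+b^2/(4n)$ proves \eqref{eq:VV}.
\end{proof}

\begin{proposition}\label{prop:fourth}
Let $\psi=\frac\rho2-P\ge0$. Then
\begin{equation}\label{eq:master}
\frac25\Bigl(1-\frac{4z}9\Bigr)\psi
+z\Bigl(\frac1{32}-\frac9{100n}-\frac z{45}\Bigr)\le\frac2{15n^2}.
\end{equation}
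\end{proposition}

\begin{proof}
We work at the limit configuration of Lemma~\ref{lem:scalar}, where $p=P$. Lemmas~\ref{lem:cubic} and~\ref{lem:products} hold there by continuity.

First we remove $t$. Since $d\ge2t$, inequality \eqref{eq:Omega-bound} gives
\[
\frac\Omega t\le\frac35(\rho-2p).
\]
Also $p\le t\rho$ and $\rho\le\frac13$, so $3p(1+2t)\le2t$. Hence
\[
\frac{t(2t-1)+\frac32p}{4t^2}-\frac32p
=\frac{1-2t}{4t}\Bigl(\frac{3p(1+2t)}{2t}-1\Bigr)\le0 .
\]
As in \cite{Guan}, we take the multiplier $\mu=2+z$. The two preceding inequalities, together with Lemmas~\ref{lem:cubic} and~\ref{lem:products}, give
\begin{equation}\label{eq:square}
0\le\Bigl|V_0-\frac\mu{2t}U_0\Bigr|^2\le Q(p),
\end{equation}
where
\begin{align*}
Q(p)={}&6p+L\bigl[(p-b^2)^2+T(p)\bigr]+\frac{3(n+4)}{n+2}b^2\\
&-\mu\Bigl[\frac3n+6b^2+\frac{12(p-b^2)}{n+4}-\frac35(\rho-2p)\Bigr]
+\frac32\mu^2\Bigl[p+\frac1{n(n+4)}\Bigr].
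\end{align*}

The terms in $p^2$ cancel, so $Q$ is affine in $p$. Put $e=1/n\le\frac14$. The slope satisfies
\begin{align}
\frac{Q'}L
&=\frac{1+4e}{24}\Bigl(6-\frac65\mu+\frac32\mu^2\Bigr)-\frac{\mu e}2-\frac{17z}{45}-\frac e{15}\notag\\
&=\frac25-\frac{8z}{45}+\frac{8e}{15}+\frac{3ez}{10}+\frac{(1+4e)z^2}{16}
\ \ge\ \frac25\Bigl(1-\frac{4z}9\Bigr).\label{eq:slope}
\end{align}
At $p=\rho/2=(e+b^2)/2$, expansion gives
\[
\frac{Q(\rho/2)}L=T(\rho/2)-\frac{1+4e}{32(1+2e)}\,z-\frac{1+2e-12e^2}{64}\,z^2+\frac{1+4e}{128}\,z^3,
\]
and, by \eqref{eq:T},
\[
T(\rho/2)=\frac2{15}e^2+\frac{3331}{6480}eb^2+\frac{643}{1620}b^4
\le\frac2{15}e^2+\frac{13}{100}ez+\frac{z^2}{40}.
\]
From $e\le\frac14$ and \eqref{eq:okumura} we have
\begin{gather*}
\frac{1+4e}{32(1+2e)}\ge\frac1{32}+\frac e{24},\qquad
1+2e-12e^2\ge\frac34,\\
(1+4e)z\le(1+4e)\Bigl(1-\frac{8e}3\Bigr)\le\frac{25}{24}.
\end{gather*}
Moreover $\frac{13}{100}-\frac1{24}<\frac9{100}$ and $\frac1{40}-\frac3{256}+\frac{25}{3072}<\frac1{45}$. It follows that
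\begin{equation}\label{eq:endpoint}
\frac{Q(\rho/2)}L\le\frac2{15}e^2-z\Bigl(\frac1{32}-\frac{9e}{100}-\frac z{45}\Bigr).
\end{equation}
Since $Q(p)=Q(\rho/2)-Q'\psi$, inequality \eqref{eq:master} follows from \eqref{eq:square}, \eqref{eq:slope} and \eqref{eq:endpoint}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}
We may assume $n<S\le2n$. Write
\[
H(z)=\frac1{32}-\frac9{100n}-\frac z{45},\qquad z_+=1-\frac8{3n}.
\]
By \eqref{eq:okumura}, $0\le z\le z_+$, and so
\begin{equation}\label{eq:H}
H(z)\ge H(z_+)=\frac{13}{1440}-\frac{83}{2700n}>0 .
\end{equation}
Thus both terms on the left of \eqref{eq:master} are nonnegative.

We begin with (ii). Suppose that $S\le2n-\frac12$. Then \eqref{eq:P-bound} gives
\[
\psi\ge\rho\Bigl(\frac12-\frac td\Bigr)=\frac{3\rho}2\cdot\frac{2n-S}{4n-S}\ge\frac{3\rho}{2(4n+1)} .
\]
Furthermore,
\[
\Bigl(1-\frac{4z}9\Bigr)\rho=\frac1n+z\Bigl(\frac14-\frac4{9n}-\frac z9\Bigr)\ge\frac1n .
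\]
The first term of \eqref{eq:master} is therefore at least $3/(5n(4n+1))$. This exceeds $2/(15n^2)$, because $9n>8n+2$. The contradiction proves (ii).

For (i), first let $n\ge9$. We claim that $z\le\frac1{10}$. The function $zH(z)$ is concave, and at the ends of the interval $[\frac1{10},z_+]$ it satisfies
\[
\frac1{10}H\Bigl(\frac1{10}\Bigr)\ge\frac1{10}\Bigl(\frac1{32}-\frac1{100}-\frac1{450}\Bigr)>\frac1{600},
\qquad
z_+H(z_+)\ge\frac{19}{27}\cdot\frac1{200}>\frac1{600},
\]
the second bound coming from \eqref{eq:H}. Hence $zH(z)>\frac1{600}$ on the whole interval. On the other hand, \eqref{eq:master} gives $zH(z)\le\frac2{1215}<\frac1{600}$. This proves the claim.

Consequently $b^2\le\frac1{40}$ and $\rho\le\frac19+\frac1{40}=\frac{49}{360}$. By Proposition~\ref{prop:spectral}, every principal curvature satisfies
\[
\norm{\lambda_i}\le\frac7{6\sqrt{40}}+\frac7{15}<\frac23 .
\]
The eigenvalues of the Ricci tensor are
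\begin{equation}\label{eq:ricci}
(n-1)c-\lambda_i^2\ge\frac{n-1}{2n}-\lambda_i^2 ,
\end{equation}
and $(n-1)/(2n)\ge4/9$. So the Ricci curvature has a positive lower bound, and $M$ is compact by Myers' theorem. Now \eqref{eq:closed} shows that $S=2n$ and that $M$ is locally congruent to a Cartan hypersurface.

It remains to treat the case $f_3=0$. Here $b=0$ and $\rho=1/n$, so Proposition~\ref{prop:spectral} gives $\lambda_i^2\le8/(5n)$. If $n\ge5$, then $8/(5n)<(n-1)/(2n)$. By \eqref{eq:ricci}, $M$ is again compact, and \eqref{eq:closed} applies.

If $n=4$, the conditions $f_1=f_3=0$ make the characteristic polynomial of $h$ even. The principal curvatures are then $\pm\alpha,\pm\beta$, with $\alpha^2+\beta^2=\frac12$ and $\alpha^2,\beta^2\le\frac25$. Hence
\[
p=(\alpha^2-\beta^2)^2\le\frac9{100},\qquad
\psi\ge\frac18-\frac9{100}=\frac7{200}.
\]
But \eqref{eq:master} gives $\psi\le\frac1{48}<\frac7{200}$. So $n<S\le2n$ is impossible in this case.

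Conversely, the minimal Cartan hypersurfaces have $S=2n$. This completes the proof.
\end{proof}

\end{document}
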